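\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{appendixtheorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The critical angle for touching droplets of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two droplets that touch in a round double cone bounce or coalesce according to the angle of the cone. In Helmensdorfer's model, which is based on mean curvature flow, the threshold is the critical angle of Angenent, Chopp and Ilmanen. In $\R^3$ it leaves a gap of about $48^\circ$ between the droplets.

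We prove that a gap wider than the critical one forces droplets of any shape apart, in $\R^n$ for every $n\geq3$ and for every weak flow. No symmetry, convexity, regularity or entropy bound is assumed. At the critical gap two cones can coalesce only if they contain the round double cone. Round cones also recoil most slowly and coalesce most quickly. For connected self-expanders this gives a sharp bound on the angle between their ends, with rigidity.

In general no rotationally symmetric barrier fits between the droplets. We use only the radii of the balls inscribed in such a barrier, thicken the flow by these radii, and show by a two-point maximum principle that different parts of the thickened set cannot merge.
\end{abstract}

\section{Introduction}

The experiments in \cite{nature} show that two oppositely charged droplets need not merge when they meet. They touch in conical tips, a bridge forms, and if the tips are sharp enough the bridge breaks again.

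Following an idea of Topping, Helmensdorfer \cite{helm} modelled the motion after contact by mean curvature flow (see also \cite{helmtop}). He took the local shape of the droplets to be the round double cone
$$D_\alpha=\{(x_1,\hat x)\in\R\times\R^{n-1}:\ |\hat x|=|x_1|\tan\alpha\}.$$
A hypersurface $\Sigma$ is a self-expander if $\sqrt t\,\Sigma$ moves by mean curvature. By \cite{aci,helm} there is a smallest angle $\alpha^*=\alpha^*_{crit}(n)$ for which $D_\alpha$ is the asymptotic cone of a connected, rotationally symmetric self-expander. Numerically $\alpha^*_{crit}(3)\approx66^\circ$. The main conclusion of \cite{helm} is that this angle divides repulsion from coalescence.

Droplets need not have an axis, and neither need the cones which appear at singularities of smooth flows (see \cite{ilmwhite,ketover}). For general shapes there is no cone angle, but there is still a gap. If $K_1,K_2\neq\{0\}$ are closed cones with vertex $0$, we define their \emph{gap angle} as
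$$w=\inf\{\angle(x,x'):\ x\in K_1\setminus\{0\},\ x'\in K_2\setminus\{0\}\}.$$
The two nappes of $D_\alpha$ have gap angle $\pi-2\alpha$, and we put $\omega^*=\pi-2\alpha^*$. Informally, our result is the following.

\emph{Two droplets that touch with a gap angle larger than $\omega^*$ are repelled from each other, whatever their shape and whatever the shape of the small bridge between them. Among all pairs of cones with a given gap angle the round double cone is the most inclined to coalesce.}

For an example take the half circles $(\cos t,0,\sin t)$ and $(0,\cos t,-\sin t)$, $0\le t\le\pi$, and let $K_1,K_2$ be the cones over their closed $20^\circ$-neighbourhoods in $S^2$. These interlock like the halves of a tennis ball, with $w=50^\circ$. Neither lies in a half-space, so they cannot be enclosed in the two sides of a round double cone.

For the precise statements let $F_t(X)$ be the level-set flow of a closed set $X\subset\R^n$. It contains every smooth flow and the support of every integral Brakke flow starting in $X$. We say that $X_1$ and $X_2$ are \emph{repelled} if
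$$F_t(X_1\cup X_2)=F_t(X_1)\cup F_t(X_2)\quad\text{and}\quad F_t(X_1)\cap F_t(X_2)=\emptyset\qquad\text{for all }t>0.$$
Two numbers are attached to the round double cone with gap angle $w$. Let $2h(w)$ be the distance between the sheets of its two-sheeted self-expander. For $w\le\omega^*$ let $C(w)$ be the largest neck radius among its even, rotationally symmetric, one-sheeted self-expanders.

\begin{maintheorem}\label{thm:cones}
Let $n\geq3$ and let $K_1,K_2\subset\R^n$ be closed cones with gap angle $w\in(0,\pi)$.

(i) If $w>\omega^*$, then $K_1$ and $K_2$ are repelled.

(ii) If $w=\omega^*$, they fail to be repelled if and only if, after a rotation, $K_1$ contains one nappe of $D_{\alpha^*}$ and $K_2$ contains the other.

(iii) If they are repelled, then $\dist(F_t(K_1),F_t(K_2))\geq2h(w)\sqrt t$.

(iv) If $w\le\omega^*$, then $F_t(K_1\cup K_2)\setminus\overline B_{C(w)\sqrt t}$ is the disjoint union of two relatively closed sets, which lie at bounded distance from $K_1$ and $K_2$ respectively.
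\end{maintheorem}

The round double cones show that none of the constants $\omega^*$, $h(w)$ and $C(w)$ can be improved. The same proof characterizes the critical self-expanders by an extremal property.

\begin{maintheorem}\label{thm:exp}
Let $\Sigma\subset\R^n$, $n\geq 3$, be a connected, properly embedded self-expander. If its asymptotic cone is the union of two closed cones with gap angle $w$, then $w\le\omega^*$. If $w=\omega^*$, then $\Sigma$ is rotationally symmetric and asymptotic to a rotation of $D_{\alpha^*}$.
\end{maintheorem}

Finally, the droplets do not have to be cones. The tangent cone of a set $\Omega$ at $0$ consists of all limits of $\mu_jx_j$ with $x_j\in\Omega$ and $\mu_j\to\infty$.

\begin{maintheorem}\label{thm:drops}
Let $\Omega_1,\Omega_2\subset\R^n$ be compact with $\Omega_1\cap\Omega_2=\{0\}$. Suppose that their tangent cones at $0$ lie in cones $K_1,K_2$ as in theorem \ref{thm:cones} which are repelled, for instance because $w>\omega^*$. Then $\Omega_1$ and $\Omega_2$ are repelled and
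$$\liminf_{t\to0}\,t^{-1/2}\dist(F_t(\Omega_1),F_t(\Omega_2))\geq2h(w).$$
Moreover there is a constant $L$ such that, for all small $\varepsilon>0$ and every closed set $X\subset\Omega_1\cup\Omega_2\cup\overline B_\varepsilon$, the set $F_{L\varepsilon^2}(X)$ is the disjoint union of two compact sets within distance $L\varepsilon$ of $\Omega_1$ and $\Omega_2$ respectively.
\end{maintheorem}

To our knowledge, connected evolutions had been excluded before in two situations. In the first the cones are enclosed in a narrow round double cone, so that rotationally symmetric barriers apply \cite{aci,helm,bwdegree}. In the second the entropy of the cone is small \cite{bwtop}. Smooth flows out of $D_\alpha$ itself are rotationally symmetric by work of Chen \cite{chen} (see also \cite{fong}). Self-expanders of other cones can be complicated, for example of arbitrarily large genus \cite{shaozou,hmw}. For hypersurfaces with a regular conical singularity and $n\le7$, Chodosh, Daniels-Holgate and Schulze \cite{cds} proved that the level-set flow is modelled on that of the cone. Theorem \ref{thm:cones} says what the flow of the cone does.

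The idea of the proof is this. The region between the sheets of a round neck is a union of balls centred on the plane $x_1=0$, with radii $\varrho(|p|)$. We forget the plane, allow all centres $p\in\R^n$, and consider the set of those $p$ whose ball meets $F_1(K_1\cup K_2)$. For a large neck this set has two parts. If the parts came into contact as the neck is shrunk, one ball would touch the flow in two points. Reflection in the hyperplane bisecting these points then gives a differential inequality for $\varrho$ along that hyperplane. The worst hyperplanes turn out to be those through the origin, and there the inequality is exactly the one for the round neck. This is why no constant is lost.

Several ingredients have precedents. Sliding a family of necks is the method of the cone theorem for minimal surfaces \cite{osserman}. The reflection between two points of contact of a ball is used in the noncollapsing estimates of Andrews \cite{andrews} and Brendle \cite{brendle}. Thickening by balls of variable radius goes back to Caffarelli \cite{caffarelli}, and a position-dependent distance between two disjoint flows appears in Ilmanen's localized avoidance principle (see \cite[Appendix C]{ccms}).

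\section{Barriers from self-expanders}\label{sec:models}

Throughout $n\geq3$ and $\kappa=\sqrt{2(n-1)}$. As in \cite{aci,helm} we describe a profile curve $(y(s),u(s))$ by its unit tangent $(\cos\theta,\sin\theta)$ and its curvature $k=\theta_s$. We put
$$\lambda=\frac{\cos\theta}{u},\qquad N=u\cos\theta-y\sin\theta,\qquad T=u\sin\theta+y\cos\theta$$
and study, for a real parameter $m\in[\frac12,n-2]$, the equation
\begin{equation}\label{eq:ode}
k=m\lambda+\tfrac12N.
\end{equation}
For $m=n-2$ it says that the hypersurface $\{(x_1,|\hat x|)=(y,u)\}$ is a self-expander. Smaller values of $m$ will give strict barriers.

Two kinds of solutions are needed, both for $s\geq0$. The \emph{neck} of radius $C>0$ starts from $(y,u,\theta)=(0,C,0)$. The \emph{cap} of angle $\omega\in(0,\pi)$ has $m=n-2$ and is the unique graphical self-expander asymptotic to $y=u\tan\frac\omega2$ (see \cite{eh,aci}). It is the graph of a positive, convex, even function $y(u)$ with $y(0)=h(\omega)$. By uniqueness and interior estimates it depends continuously on $\omega$ in $C^\infty_{loc}$.

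Differentiation gives $N_s=-kT$ and
\begin{equation}\label{eq:ks}
\lambda_s=-\frac{\sin\theta}{u}(k+\lambda),\qquad k_s=-m\frac{\sin\theta}{u}(k+\lambda)-\frac12kT.
\end{equation}
We collect some observations about necks and caps.

\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{o1} $0<\theta<\frac\pi2$ for $s>0$, and the solution exists for all $s>0$.

{\small By (\ref{eq:ode}), $k>0$ where $\theta=0$, and $k=-y/2<0$ where $\theta=\frac\pi2$ and $u,y>0$.}

\item\label{o2} $k+\lambda>0$ for $s>0$.

{\small Let $E=u^{m+1}e^{(u^2+y^2)/4}$. Then (\ref{eq:ks}) gives $(E(k+\lambda))_s=\frac12ET\lambda>0$, and $E(k+\lambda)\geq0$ at $s=0$.}

\item\label{o3} $b:=\sin\theta-yk>0$ for $s>0$. For a neck $b/s^3$ has a positive limit as $s\to0$.

{\small For a cap $k\le0$. For a neck $b_s=-yk_s$, and (\ref{eq:ks}) gives $k_s(0)=0$ and $k_{ss}(0)<0$. At a first positive zero of $b$ we would have $k>0$, hence $k_s<0$ and $b_s>0$, which is impossible.}

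\item\label{o4} $u\to\infty$, and there is $\omega\in(0,\pi)$ such that $\sigma=\tan\frac\omega2$ satisfies
\begin{equation}\label{eq:squeeze}
\frac{y^2}{u^2+2m+2}\ \nearrow\ \sigma^2,\qquad \frac{y^2+2}{u^2}\ \searrow\ \sigma^2 .
\end{equation}
In particular $y\le\sigma(u+\kappa)$ and $y=\sigma u+O(1/u)$. For necks $\omega=\omega(C,m)$ is continuous.

{\small The two quotients have derivatives $4yu(k+\lambda)(u^2+2m+2)^{-2}>0$ and $-4(b+my\lambda)u^{-3}<0$. Since $u+y\to\infty$ and the second quotient decreases, $u\to\infty$, and so the limits agree. Now $\sigma^2$ is both a supremum and an infimum of continuous functions of $(C,m)$.}

\item\label{o5} $\omega(C,m)\to0$ as $C\to\infty$ and as $C\to0$, uniformly in $m$.

{\small For $m=n-2$ this is in \cite{helm}. In general (\ref{eq:squeeze}) at $s=0$ gives $\sigma^2\le2/C^2$. For small $C$ regard $y$ and $v=\cos\theta$ as functions of $u$:
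\begin{equation}\label{eq:system}
y'=\frac{v}{\sqrt{1-v^2}},\qquad v'=-\Big(\frac mu+\frac u2\Big)v+\frac y2\sqrt{1-v^2}.
\end{equation}
Then $(u^mv)'\le\frac12u^my$, so $v\le\sqrt{C/u}+\frac12y(u-C)$. Fix $u_1\geq1$ and argue as long as $u\le u_1$ and $y\le1/(2u_1)$. On $[C,4C]$ we get $1-v\geq(u-C)/(12C)$ and hence $y\le12C$. Beyond $4C$ we get $v\le\frac34$ and $y'\le2\sqrt{C/u}+u_1y$. Thus $y\le(12C+4\sqrt{Cu_1})e^{u_1^2}$. For small $C$ the bound $y\le1/(2u_1)$ therefore persists up to $u_1$, and $\sigma^2\le3/u_1^2$.}
\end{enumerate}

For the proofs we define
$$\omega^*=\max_C\omega(C,n-2),\qquad C(w)=\max\{C:\ \omega(C,n-2)\geq w\}\quad(0<w\le\omega^*).$$
This agrees with the introduction. Indeed the necks give $\pi-2\alpha^*\geq\omega^*$, and the reverse inequality will follow from theorem \ref{thm:exp}.

Next we pass from a profile to its inscribed balls. The normal line at $(y,u)$ meets $\{y=0\}$ in the point $(0,r)$, at distance $\varrho$, where
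$$r=u+y\cot\theta,\qquad\varrho=\frac y{\sin\theta}.$$
We have $r_s=b/\sin^2\theta>0$. So $r$ increases from some $r_0$ to $\infty$, and $\varrho$ is a function of $r$ with
\begin{equation}\label{eq:rho}
\varrho'=\cos\theta,\qquad r-\varrho\varrho'=u,\qquad 1-\varrho'^2-\varrho\varrho''=\frac{du}{dr}=\frac{\sin^3\theta}b>0 .
\end{equation}
For a cap $r_0=0$ and $\varrho$ is smooth and even. For a neck $r$ and $\varrho$ are smooth functions of $s^2$, and $dr/d(s^2)>0$ at $s=0$ by \ref{o3}. Hence $\varrho$ is smooth on $[r_0,\infty)$, and (\ref{eq:rho}) holds at $r_0$ in the limit, including the strict inequality. In particular $\varrho(r_0)=r_0-C>0$, $\varrho'(r_0)=1$ and $\varrho''(r_0)<0$. We extend $\varrho$ to $r<r_0$ by its second order Taylor polynomial at $r_0$. Then $\varrho'>1$ precisely for $r<r_0$, and
\begin{equation}\label{eq:core}
r-\varrho(r)\geq C,\quad\text{with equality only at }r=r_0.
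\end{equation}

For $r_1\geq r_0$ the derivative of $y^2+(u-r_1)^2$ with respect to $u$ is $2(r-r_1)$, so $\varrho(r_1)$ is the distance from $(0,r_1)$ to the profile. By \ref{o4} the segment from $(0,r_1)$ to the point with $u=r_1\cos^2\frac\omega2$ and $y=\sigma(u+\kappa)$ meets the profile. Therefore
\begin{equation}\label{eq:growth}
\varrho(r)\le r\sin\tfrac\omega2+\kappa\tan\tfrac\omega2 .
\end{equation}
This also holds for $r<r_0$, since $\varrho'>1$ there.

\begin{definition}
A \emph{model} is one of the following functions on $\R^n$, again denoted by $\varrho$. A neck and a centre $a$ with $|a|\le1$ give the model $\varrho(|p-a|)$. For $a=0$ we call it $\varrho_{C,m}$. A cap and a number $0<\mu<1$ give the model $\mu\varrho(|p|/\mu)$, and in this case we put $a=0$ and $C=0$.
\end{definition}

Near the set $\{\varrho\geq0\}$ the models are $C^2$ and depend continuously in $C^2_{loc}$ on their parameters.

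\begin{lemma}\label{lem:balls}
For a model $\varrho$ let $W_x=\{p:\ |p-x|\le\varrho(p)\}$. This set is empty if $|x-a|<C$. Otherwise it is connected and contains the point $\Pi(x)$, where $\Pi(x)=x$ for a cap and
$$\Pi(x)=a+\max\{r_0,|x-a|\}\frac{x-a}{|x-a|}$$
for a neck. If $p\in W_x$ is not a limit of points $q$ with $|q-x|<\varrho(q)$, then $\varrho$ comes from a neck, $|x-a|=C$ and $p=\Pi(x)$.
\end{lemma}
\begin{proof}
For a cap $\varrho>0$, $|D\varrho|<1$, and $|p-x|^2-\varrho(p)^2$ is convex in $p$ by (\ref{eq:rho}). This gives all claims.

Now take a neck, with $a=0$. The first claim and $\Pi(x)\in W_x$ follow from (\ref{eq:core}). Without leaving $W_x$ we can move any of its points radially outwards until $|p|\geq r_0$, and then rotate it onto the ray through $x$. On this ray $(r-|x|)^2-\varrho(r)^2$ is convex for $r\geq r_0$. So $W_x$ is connected. In the last claim $|q-x|-\varrho(q)$ has a local minimum $0$ at $p$. Then $|D\varrho(p)|\le1$, so $\varrho(p)>0$ and $D\varrho(p)=(p-x)/|p-x|$. This forces $|p|=r_0$ and $x=Cp/|p|$.
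\end{proof}

We now introduce the quantity which makes a model a barrier. For a $C^2$ function $\varrho$ on an open subset of $\R^n$ let
$$G=I-D\varrho\otimes D\varrho,\qquad S=G-\varrho D^2\varrho .$$
For a linear hyperplane $P$ let $G_P,S_P$ be the restrictions of these quadratic forms to $P$, regarded as endomorphisms of $P$. Where $S>0$ we define the \emph{defect}
$$\cD(p,P)=\tr(S_P^{-1}G_P)-(n-1)+\tfrac12\varrho\,(p\cdot D\varrho-\varrho).$$

\begin{lemma}\label{lem:defect}
Let $\varrho$ be a model and $p$ a point with $\varrho(p)\geq0$ and $|D\varrho(p)|\le1$. Then $\varrho(p)>0$ and $S(p)>0$. For a cap $\cD(p,P)>0$ for every $P$. For a neck
\begin{equation}\label{eq:defect}
\cD(p,P)\geq\varrho\cos\theta\,\Big(\frac{n-2-m}u-\frac{|a|}2\Big),
\end{equation}
where $u$ and $\theta$ correspond to $r=|p-a|$. If $a=0$ and $|p|>r_0$, equality holds only if $p\in P$.
\end{lemma}
\begin{proof}
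We have $r\geq r_0$. Let first $a=0$ and $\mu=1$. By (\ref{eq:rho}), $S$ has the eigenvalue $du/dr>0$ in the radial direction and $u/r>0$ in the tangential directions. The corresponding eigenvalues of $S^{-1}G$ are
$$\frac b{\sin\theta}=1-\varrho k\qquad\text{and}\qquad\frac ru=1+\varrho\lambda.$$
All expressions are understood as limits at $r_0$. By \ref{o2} the tangential eigenvalue is the larger one, strictly so for $r>r_0$. Let $\nu$ be normal to $P$. Then $\xi=S^{-1}\nu$ is $S$-orthogonal to $P$, so
$$\tr(S_P^{-1}G_P)=\tr(S^{-1}G)-\frac{G(\xi,\xi)}{S(\xi,\xi)}\geq n-1+\varrho\big((n-2)\lambda-k\big).$$
For $r>r_0$ equality means that $\xi$, and hence $\nu$, is tangential. Since $r\varrho'-\varrho=N$, equation (\ref{eq:ode}) yields $\cD\geq\varrho(n-2-m)\lambda$.

Moving the centre to $a$ adds $\frac12\varrho\,a\cdot D\varrho$ to the defect, which gives (\ref{eq:defect}). Scaling a cap by $\mu$ adds $\frac12(\mu^2-1)\varrho N$, in terms of the unscaled profile. This is positive, because $N=2(k-m\lambda)<0$ for $s>0$ and $N=-y$ at $s=0$.
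\end{proof}

\section{A maximum principle for thickened self-expanders}\label{sec:mp}

\begin{definition}
A closed set $Z\subset\R^n$ is a \emph{weak self-expander} if the following holds. Whenever $\Psi$ is $C^2$ and $\Psi|_Z$ has a local minimum at a point $x$ with $D\Psi(x)\neq0$, then
\begin{equation}\label{eq:weak}
\tr_{D\Psi^\perp}D^2\Psi+\tfrac12x\cdot D\Psi\geq0\quad\text{at }x.
\end{equation}
\end{definition}

Smooth self-expanders are examples, and so is $F_1(K)$ for every closed cone $K$ (see appendix \ref{app}). Taking $\Psi=-|x-a|^2$ we see that
\begin{equation}\label{eq:nomax}
\text{for }|a|\le1\text{ the function }|x-a|\text{ has no local maximum on }Z\text{ at a point }x\neq a.
\end{equation}
For any set $Y$ and function $\varrho$ we define the \emph{thickening}
$$Y[\varrho]=\{p\in\R^n:\ d(p,Y)\le\varrho(p)\}.$$
Let $\nu$ be a unit vector and $X$ a quadratic form on $P=\nu^\perp$. We call $(\nu,X)$ an \emph{outer jet} of a set at its point $p$ if all its points $p+v+s\nu$ near $p$, with $v\in P$, satisfy $s\le\frac12X(v,v)$.

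\begin{lemma}\label{lem:jet}
Let $Z$ be a weak self-expander, $\varrho$ a $C^2$ function near $p$, and $(\nu,X)$ an outer jet of $Z[\varrho]$ at $p$.

(i) $D\varrho(p)\cdot\xi\le|\xi|$ whenever $\xi\cdot\nu\geq0$.

(ii) Suppose $\varrho(p)>0$ and $S(p)>0$, and let $x\in Z$ satisfy $|x-p|\le\varrho(p)$. Then $|x-p|=\varrho(p)$ and $p-x=\varrho D\varrho+\gamma\nu$ for some $\gamma\geq0$. Moreover $S_P+\gamma X\geq0$ and
\begin{equation}\label{eq:jet}
\cD(p,P)\le\gamma\big(\tr(AX)-\tfrac12p\cdot\nu\big),\qquad A=A(p,P)=S_P^{-1}G_PS_P^{-1}.
\end{equation}
If equality holds in (\ref{eq:jet}), $\gamma>0$ and $|D\varrho(p)|<1$, then $X=0$.
\end{lemma}
\begin{proof}
If $\xi\cdot\nu>0$ and $s>0$ is small, then $\varrho(p+s\xi)<d(p+s\xi,Z)\le\varrho(p)+s|\xi|$. This gives (i).

For (ii) let $\Phi(x',q)=\frac12\big(|x'-q|^2-\varrho(q)^2\big)$ and $q(v)=p+v+\frac12X(v,v)\nu$. By continuity
$$\Phi(x',q(v)+s\nu)\geq0\qquad\text{for all }x'\in Z\text{ and all small }v\in P,\ s\geq0.$$
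Hence $\Phi(x,p)=0$, and $D_q\Phi(x,p)=p-x-\varrho D\varrho$ equals $\gamma\nu$ with $\gamma\geq0$. Since $D_q^2\Phi=S$, the Hessian of $v\mapsto\Phi(x,q(v))$ at $0$ is $S_P+\gamma X$, and it is nonnegative.

Let $\pi$ be the orthogonal projection onto $P$ and $B$ any endomorphism of $P$. The function $\Psi(x')=\Phi\big(x',q(B\pi(x'-x))\big)$ has a local minimum on $Z$ at $x$. There $D\Psi=x-p\neq0$ and
$$D^2\Psi(\xi,\xi)=|\xi|^2-2\,\xi\cdot B\pi\xi+(S_P+\gamma X)(B\pi\xi,B\pi\xi).$$
The unit vector $(p-x)/\varrho$ has the same projection as $D\varrho$. So an orthonormal basis $\xi_j$ of $(x-p)^\perp$ satisfies $\sum_j\pi\xi_j\otimes\pi\xi_j=G_P$. Also $x\cdot(x-p)=\varrho(\varrho-p\cdot D\varrho)-\gamma\,p\cdot\nu$. Thus (\ref{eq:weak}) reads
$$0\le n-1-2\tr(BG_P)+\tr\big((S_P+\gamma X)BG_PB^*\big)+\tfrac12\varrho(\varrho-p\cdot D\varrho)-\tfrac12\gamma\,p\cdot\nu .$$
The choice $B=S_P^{-1}$ gives (\ref{eq:jet}). In the case of equality this choice minimizes the right-hand side. Differentiating in $B$ gives $\gamma XS_P^{-1}G_P=0$, and $G_P$ is invertible if $|D\varrho|<1$.
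\end{proof}

The operator on the right of (\ref{eq:jet}) does not depend on the point $x$, and it changes sign when the orientation is reversed. This is what keeps different parts of $Z[\varrho]$ apart.

\begin{lemma}\label{lem:gap}
Let $Z$ be a weak self-expander and let $\varrho_j\to\varrho$ in $C^2$ near a point $p$. Suppose that $Z[\varrho_j]$ is the disjoint union of two closed sets, and that their distance is attained at points $p_1^j,p_2^j$ which both tend to $p$. Then $\varrho(p)\geq0$ and $|D\varrho(p)|\le1$. If in addition $\varrho(p)>0$ and $S(p)>0$, then $\cD(p,P)\le0$ for some hyperplane $P$.
\end{lemma}
\begin{proof}
Clearly $\varrho(p)\geq0$. We apply the theorem on sums (see appendix \ref{app}) for each $j$. For $i=1,2$ it provides points $q_i^j\to p$ and outer jets $(\nu_i^j,X_i^j)$ of $Z[\varrho_j]$ at $q_i^j$ with
$$|\nu_1^j+\nu_2^j|\le\tfrac1j,\qquad X_1^j+X_2^j\le\tfrac1jI .$$
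Here and below, forms on a hyperplane are extended to $\R^n$ by orthogonal projection. Along a subsequence $\nu_1^j\to\nu$ and $\nu_2^j\to-\nu$. Now lemma \ref{lem:jet} (i) gives $|D\varrho(p)|\le1$.

Let $P=\nu^\perp$ and assume that $\varrho(p)>0$, $S(p)>0$ and $\cD(p,P)=3\delta>0$. We apply lemma \ref{lem:jet} (ii) at $q_i^j$ and drop the index $j$. There is a constant $c$ such that, for large $j$,
$$0\le\gamma_i\le c,\qquad\gamma_iX_i\geq-cI,\qquad2\delta\le\gamma_i\big(\tr(A_iX_i)-\tfrac12q_i\cdot\nu_i\big).$$
Both $A_1$ and $A_2$ converge to $A(p,P)\geq0$. Put $\varepsilon=\delta/(2nc)$ and $\tilde A=A(p,P)+\varepsilon I$. For large $j$ we have $0\le\tilde A-A_i\le2\varepsilon I$, and so $\gamma_i\tr((\tilde A-A_i)X_i)\geq-\delta$. It follows that
$$\tr(\tilde AX_i)-\tfrac12q_i\cdot\nu_i\geq\delta/c,\qquad i=1,2.$$
But the sum of the two left-hand sides is at most $o(1)$ as $j\to\infty$, a contradiction.
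\end{proof}

\section{Touching droplets of arbitrary shape}

We fix closed cones $K_1,K_2$ with gap angle $w\in(0,\pi)$ and a weak self-expander $Z$ which lies within distance $\kappa$ of $K_1\cup K_2$. The main example is $Z=F_1(K_1\cup K_2)$. Every point $p$ satisfies
\begin{equation}\label{eq:far}
\max\{d(p,K_1),d(p,K_2)\}\geq|p|\sin\tfrac w2 .
\end{equation}
Far from the origin the two droplets are therefore told apart by the sign of the $2$-Lipschitz function $\ell(p)=d(p,K_2)-d(p,K_1)$.

\begin{definition}
A \emph{splitting} of a set $Y\subset\R^n$ is a decomposition into disjoint, relatively closed sets $Y^1,Y^2$ such that, outside some ball, $\ell>0$ on $Y^1$ and $\ell<0$ on $Y^2$. A model $\varrho$ \emph{separates} if $Z[\varrho]$ has a splitting.
\end{definition}

For $|a|\le1$ the part of $Z$ outside an open or closed ball centred at $a$ has at most one splitting. Indeed the set where two splittings disagree is bounded, and relatively open and closed. If it were nonempty, the maximum of $|x-a|$ on it would contradict (\ref{eq:nomax}). The same argument shows that $Z$ itself has at most one splitting.

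By (\ref{eq:growth}), all models with angle at most $\bar\omega<w$ satisfy a common bound
\begin{equation}\label{eq:bound}
\varrho(p)\le|p|\sin\tfrac{\bar\omega}2+\Lambda .
\end{equation}

\begin{lemma}\label{lem:labels}
There is $R=R(n,w,\bar\omega,\Lambda)$ such that the following holds for every model satisfying (\ref{eq:bound}) with $\bar\omega<w$.

(i) $|\ell|\geq1$ on $Z[\varrho]\setminus B_R$. In particular $\varrho$ separates if $C>R+1$.

(ii) If $Q^1,Q^2$ is a splitting of $Z[\varrho]$, then $Z\setminus B_C(a)$ has a splitting $Z^1,Z^2$ with $Q^i=Z^i[\varrho]$. Moreover $\ell\geq1$ on $Q^1\setminus B_R$ and $\ell\le-1$ on $Q^2\setminus B_R$.

(iii) $Z[\varrho]$ is the closure of $\{p:\ d(p,Z)<\varrho(p)\}$.
\end{lemma}
\begin{proof}
On $Z[\varrho]$ we have $\min_id(p,K_i)\le\varrho(p)+\kappa$. So the first claim of (i) follows from (\ref{eq:far}) and (\ref{eq:bound}). If $C>R+1$, then $Z[\varrho]$ misses $B_R$ by (\ref{eq:core}), and the sign of $\ell$ splits it.

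For (ii) let $Z^i=\{x\in Z\setminus B_C(a):\ \Pi(x)\in Q^i\}$. This is a splitting, because $\Pi$ is continuous and equals the identity far out. Since each $W_x$ is connected, $Q^i=Z^i[\varrho]$.

Choose $R_0=R_0(n,w)$ with $|\ell|\geq1$ on $Z\setminus B_{R_0}(a)$. By uniqueness, the splitting $Z^1,Z^2$ is given by the sign of $\ell$ outside $B_{\max\{C,R_0\}}(a)$. If $p\in Q^i$ and $|p|\geq R$ with $R$ large, then $|x-p|\le\varrho(p)$ for some $x\in Z^i$ with $|x-a|\geq R_0$. Hence $d(x,K_i)\le\kappa$ and $d(p,K_i)\le\varrho(p)+\kappa$, which determines the sign of $\ell(p)$.

By lemma \ref{lem:balls}, (iii) has to be checked only at points $p=\Pi(x)$ with $x\in Z$ and $|x-a|=C$. By (\ref{eq:nomax}) there are $x_j\in Z$ with $x_j\to x$ and $|x_j-a|>C$. Then $\Pi(x_j)\to p$ and $|\Pi(x_j)-x_j|<\varrho(\Pi(x_j))$.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $\varrho_\tau$, $0\le\tau\le1$, be a continuous path of models satisfying (\ref{eq:bound}) with $\bar\omega<w$. Suppose that $\varrho_0$ separates and $\varrho_1$ does not. Then there are a parameter $\tau$, a point $p\in\overline B_R$ and a hyperplane $P$ such that $\varrho_\tau$ satisfies
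$$\varrho_\tau(p)>0,\qquad|D\varrho_\tau(p)|\le1,\qquad\cD(p,P)\le0.$$
Moreover there are $\tau_j\nearrow\tau$ such that $\varrho_{\tau_j}$ separates and both parts of $Z[\varrho_{\tau_j}]$ contain points converging to $p$.
\end{lemma}
\begin{proof}
By lemma \ref{lem:labels} (iii) the set $Z[\varrho_\tau]$ depends continuously on $\tau$, locally in the Hausdorff sense. By lemma \ref{lem:labels} (ii), points outside $B_R$ which lie in different parts of a splitting have distance at least $1$. So the two parts have positive distance.

It follows that separating is an open condition. For nearby parameters we assign the points in $\overline B_{R+2}$ to the nearer part, and those outside $B_{R+1}$ according to the sign of $\ell$.

Let $\tau>0$ be the first parameter for which $\varrho_\tau$ does not separate, and let $\tau_j\nearrow\tau$. If the distance between the parts of $Z[\varrho_{\tau_j}]$ stayed bounded below along a subsequence, their limits would split $Z[\varrho_\tau]$. Hence the distance tends to $0$. For large $j$ it is attained at a pair of points one of which lies in $B_R$. We pass to a subsequence and apply lemmas \ref{lem:gap} and \ref{lem:defect}.
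\end{proof}

\subsection{Determining the critical angle}

\begin{lemma}\label{lem:neck}
Let $C_1>0$ and suppose that $\omega(C,n-2)<w$ for all $C\geq C_1$. Then $\varrho_{C_1,m}$ separates for all $m<n-2$ close to $n-2$. In particular $Z\setminus B_{C_1}$ has a splitting.
\end{lemma}
\begin{proof}
By \ref{o4} and \ref{o5} we have $\sup_{C\geq C_1}\omega(C,m)<w$ for $m$ close to $n-2$. The model $\varrho_{C,m}$ separates for large $C$, and the defect is positive by (\ref{eq:defect}). By lemma \ref{lem:slide} we can decrease $C$ to $C_1$.
\end{proof}

If $w>\omega^*$ this splits $Z\setminus\{0\}$. To deal with the remaining point we move the centre of the neck.

\begin{lemma}\label{lem:point}
Let $m<n-2$. Suppose that $\varrho_{C_1,m}$ separates and that $\sup_{C\le C_1}\omega(C,m)<w$. Then $Z$ has a splitting.
\end{lemma}
\begin{proof}
All models with this $m$ and with $C\le C_1$ share the same radius $R$. Fix $a\neq0$ with $|a|\le1$ and $|a|(R+1)<2(n-2-m)$. Consider the models whose centre lies on the segment $[0,a]$. At points of $\overline B_R$ they have $u\le r\le R+1$, so their defect is positive there by (\ref{eq:defect}). By lemma \ref{lem:slide} they all separate. Letting $C\to0$ and using uniqueness, we obtain splittings of $Z\setminus\{0\}$ and of $Z\setminus\{a\}$.

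Let $Y\subset Z\setminus\{0,a\}$ be the set where these disagree. It is bounded, and open and closed in $Z\setminus\{0,a\}$. Suppose $Y\neq\emptyset$, and write $x^\perp$ for the component of $x$ orthogonal to $a$. If $Y$ is not contained in the line $\R a$, then $\Psi=-|x^\perp|^2$ attains its minimum over $\overline Y$ at a point of $Y$. If $Y\subset\R a$, then $\Psi=-|x^\perp-e|^2$ is constant on $Y$, for a unit vector $e\perp a$. In both cases $\Psi|_Z$ has a local minimum with $D\Psi\neq0$, and the left-hand side of (\ref{eq:weak}) is at most $-2(n-2)<0$. Hence $Y=\emptyset$, and the two splittings fit together.
\end{proof}

\begin{lemma}\label{lem:dist}
If $Z^1,Z^2$ is a splitting of $Z$, then $\dist(Z^1,Z^2)\geq2h(w)$.
\end{lemma}
\begin{proof}
The sets $Z^i$ are closed, disjoint and at bounded distance from $K_i$. So (\ref{eq:far}) gives $\max_id(p,Z^i)\geq c(1+|p|)$ for some $c>0$. Fix $\mu<1$. By (\ref{eq:growth}) the model of a cap of small angle separates. By lemmas \ref{lem:defect} and \ref{lem:slide} the same is true for every angle $\omega<w$. By uniqueness the two parts are $Z^1[\varrho]$ and $Z^2[\varrho]$. Since $\varrho\geq\mu h(\omega)$, no ball of this radius meets both $Z^1$ and $Z^2$. Now let $\mu\to1$ and $\omega\to w$.
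\end{proof}

\subsection{The borderline case}

Let $\Sigma_C$ be the complete self-expander generated by the neck of radius $C$ with $m=n-2$.

\begin{lemma}\label{lem:rigid}
Suppose that $w=\omega^*$ and that $Z$ has no splitting. Then, after a rotation, $Z$ contains some $\Sigma_C$ with $\omega(C,n-2)=\omega^*$, and the two nappes of its asymptotic cone lie in $K_1$ and $K_2$ respectively.
\end{lemma}
\begin{proof}
\emph{Step 1: a point of contact.} Choose $0<C_1<C_2$ such that $\omega(C,n-2)<\omega^*$ for $C\notin(C_1,C_2)$. Let $\eta(C)$ be continuous, positive on $(C_1,C_2)$ and zero elsewhere. Let $\zeta(u)\geq0$ be smooth, not identically zero, and supported in $J=[C_2+1,C_2+2]$. For small $\varepsilon>0$ we consider the necks which solve (\ref{eq:ode}) with
$$m(u)=m_0+\varepsilon\,\eta(C)\zeta(u),\qquad m_0\in[\tfrac12,n-2].$$

The inequalities in \ref{o2} and \ref{o3} hold before $u$ reaches $J$. They hold on $J$ by continuous dependence, and their proofs propagate them beyond $J$. The monotonicity (\ref{eq:squeeze}) holds beyond $J$. So these necks give models with all the properties used above. The only changes are a larger constant in (\ref{eq:growth}) and $m(u)$ in place of $m$ in (\ref{eq:defect}).

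The system (\ref{eq:system}) is cooperative, and its right-hand side decreases with $m$. So for $\eta(C)>0$ the unperturbed height $y(u)$ exceeds the perturbed one by a nondecreasing amount, which is eventually positive. Since $y=\sigma u+O(1/u)$, the perturbation strictly decreases the angle. Thus for $m_0=n-2$ all angles are less than $\omega^*$. By continuity and \ref{o5} we can choose $m_0\in(n-2-\varepsilon,n-2)$ such that their supremum over $C$ is less than $\omega^*$.

These models, centred at $0$, separate for large $C$. The one with $C=C_1$ does not, by lemma \ref{lem:point}. So lemma \ref{lem:slide} applies. The point it provides has nonpositive defect, which forces $\eta(C)>0$ and $u\in J$.

Now let $\varepsilon\to0$ and take a diagonal sequence. We obtain separating models $\varrho_j$ converging to some $\varrho=\varrho_{C,n-2}$, and a point of $U=\{|q|>r_0\}$ which is a limit of points from both parts of $Z[\varrho_j]$. By uniqueness the associated splittings combine to a splitting $Z^1,Z^2$ of $Z\setminus\overline B_C$. By (\ref{eq:core}) the balls $\overline B_{\varrho(q)}(q)$ with $q\in U$ avoid $\overline B_C$. Passing to the limit we find that
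$$\max\{d(q,Z^1),d(q,Z^2)\}\geq\varrho(q)\quad\text{in }U,$$
and that the set $\cT\subset U$ where equality holds is nonempty. Note that $|D\varrho|<1$ and $\cD\geq0$ in $U$.

\emph{Step 2: the strong maximum principle.} Let $p\in\cT$ and $x_i\in Z^i$ with $|x_i-p|\le\varrho(p)$. The open sets $\{q:\ |q-x_i|<\varrho(q)\}$ are disjoint near $p$ and have $p$ in their closure. Hence $|x_i-p|=\varrho(p)$, and the nonzero gradients $(p-x_i)/\varrho-D\varrho$ point in opposite directions $\nu$ and $-\nu$. As $|D\varrho|<1$, each direction determines the corresponding point. So $x_1$ and $x_2$ are unique.

Write points near $p$ as $p+v+s\nu$ with $v\perp\nu$. Only points $x\in Z^i$ close to $x_i$ contribute to $Z^i[\varrho]$ near $p$, and there the sets $W_x$ are bounded by uniformly $C^2$ graphs. Therefore, near $p$,
$$Z^1[\varrho]=\{s\le g_1(v)\},\qquad Z^2[\varrho]=\{s\geq g_2(v)\},$$
where $g_1$ is semiconvex, $g_2$ is semiconcave, $g_1\le g_2$ and $g_1(0)=g_2(0)$.

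For a graph $g$ with upward normal $\nu'$ and second fundamental form $X$ at the point $q$ put
$$\mathcal M[g]=\tr\big(A(q,\nu'^\perp)X\big)-\tfrac12q\cdot\nu'=a^{ij}(v,g,Dg)D_{ij}g+f(v,g,Dg).$$
The coefficients are smooth, and $(a^{ij})$ is positive definite. The proof of lemma \ref{lem:jet} uses (\ref{eq:weak}) only at the point $x$, so it applies to $Z^1$ and $Z^2$. Here $\gamma>0$, because $|D\varrho|<1$. At points of twice differentiability we can use the outer jets $(\nu',X+\varepsilon I)$ and $(-\nu',-X+\varepsilon I)$ and let $\varepsilon\to0$. This gives
$$\mathcal M[g_1]\geq0,\qquad\mathcal M[g_2]\le0$$
at all such points.

We claim that $g=g_1-g_2$ vanishes near $0$. This is Hopf's argument, in the weak form of \cite{agh}. If the claim fails, there is a small ball $\overline B_\rho(v_0)$, close to $0$, on which $g<0$ except at one boundary point $v_1$. Let $\psi=e^{-\beta|v-v_0|^2}-e^{-\beta\rho^2}$. For small $\delta>0$ the function $g+\delta\psi$ is negative on $\partial B_{\rho/2}(v_1)$ and zero at $v_1$. So it has an interior maximum, at which $|g|\le\delta\psi$.

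By Jensen's lemma \cite[Appendix]{cil} the maximum point is a limit of points where $g_1$ and $g_2$ are twice differentiable, $Dg=-\delta D\psi+o(1)$ and $D^2g\le-\delta D^2\psi+o(1)$. For small $\delta$ we have $D^2g\le I$ there. Together with semiconvexity and semiconcavity this bounds $D^2g_2$. Hence, with $c$ and the ellipticity constants independent of $\beta$ and $\delta$,
$$0\le\mathcal M[g_1]-\mathcal M[g_2]\le-\delta\big(a^{ij}D_{ij}\psi-c|D\psi|-c\psi\big)+o(1).$$
If $\beta$ was chosen large, the bracket is bounded below by a positive constant. This contradiction proves the claim.

\emph{Step 3: flatness.} Near $p$ the set $\cT$ is now the graph of the $C^{1,1}$ function $g_1=g_2$, and $\mathcal M[g_1]=0$ almost everywhere. So almost everywhere $0\le\cD\le\gamma\mathcal M[g_1]=0$. The equality case of lemma \ref{lem:jet} gives $X=0$. The equality case of lemma \ref{lem:defect} shows that the tangent planes pass through the origin. Hence near each of its points $\cT$ coincides with a linear hyperplane.

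Let $P$ be one of these hyperplanes. As $\cT$ is closed in $U$ and $P\cap U$ is connected, we get $P\cap U\subset\cT$. For $q\in P\cap U$ the two points of contact are $u\,q/|q|\mp y\nu$ by (\ref{eq:rho}), where $\nu$ is a fixed unit normal of $P$. They sweep out the two halves of a rotated copy of $\Sigma_C$, one in $Z^1$ and one in $Z^2$. So the nappes of its asymptotic cone lie in $K_1$ and $K_2$, and $\omega(C,n-2)\geq w=\omega^*$.
\end{proof}

\subsection{Proofs of the theorems}

We use the properties (F1)--(F5) of the level-set flow listed in appendix \ref{app}.

\begin{proof}[Proof of theorem \ref{thm:cones}]
Let $Z=F_1(K_1\cup K_2)$. We first show that the cones are repelled if and only if $Z$ has a splitting. One direction follows from (F2). Conversely let $Z^1,Z^2$ be a splitting. Then $\sqrt t\,Z^i$ is a weak set flow starting in $K_i$, so $Z^i\subset F_1(K_i)$. The set $F_1(K_1)\cap Z^2$ is compact, and it is relatively open in the weak self-expander $F_1(K_1)$. By (\ref{eq:nomax}) it is empty. The same holds with the indices exchanged, so $Z^i=F_1(K_i)$.

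If $w>\omega^*$, lemmas \ref{lem:neck} and \ref{lem:point} give a splitting of $Z$. This proves (i). One direction of (ii) is lemma \ref{lem:rigid}. For the other, $Z$ contains a connected self-expander with one end along each cone, so it has no splitting. Part (iii) is lemma \ref{lem:dist}. Part (iv) follows from lemma \ref{lem:neck} and the uniqueness of splittings by letting $C_1\searrow C(w)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:exp}]
The flow $\sqrt t\,\Sigma$ starts in the asymptotic cone, so by (F2) we can take $Z=\Sigma$. This set is connected and has points far out along both cones, so it has no splitting. Lemmas \ref{lem:neck} and \ref{lem:point} give $w\le\omega^*$. (If $w=\pi$, first enlarge the cones slightly.) If $w=\omega^*$, then $\Sigma$ contains a rotated copy of $\Sigma_C$ by lemma \ref{lem:rigid}. Being connected and embedded, it equals that copy.
\end{proof}

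\begin{proof}[Proof of theorem \ref{thm:drops}]
Let $Z^i=F_1(K_i)$. Since $w>0$ and the $\Omega_i$ are compact and meet only at $0$, there is $c\in(0,\sin\frac w2)$ with $\max_id(z,\Omega_i)\geq c|z|$ for all $z$. Fix a small $\delta>0$ and a large $R$.

Let $X\subset\Omega_1\cup\Omega_2\cup\overline B_\varepsilon$ with $\varepsilon\geq0$, and put $X_t=t^{-1/2}F_t(X)$. For $t\geq\varepsilon^2$, (F2) shows that every point of $X_t$ outside $B_R$ lies within distance $\kappa+1$ of one of the sets $t^{-1/2}\Omega_i$. Its distance from the other is at least $cR$. We label the point by that index $i$.

By (F4) there are $t_0>0$ and $L\geq9R^2$ such that, for $0<t\le t_0$ and $t\geq L\varepsilon^2$, the set $X_t\cap\overline B_{3R}$ lies within distance $\delta$ of $Z^1\cup Z^2$. We label its points by the nearer $Z^i$. For small $t_0$ the set $t^{-1/2}\Omega_i\cap B_{4R}$ lies within distance $1$ of $K_i$. So by (\ref{eq:far}) the two rules agree where both apply.

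The label is locally constant in space and time. By theorem \ref{thm:cones} (iii), points of $X_t$ with different labels have distance at least $2h(w)-2\delta$ if $R$ is large. Taking $t=L\varepsilon^2$ proves the last assertion.

Now let $\varepsilon=0$ and $X=\Omega_1\cup\Omega_2$. The points of $F_t(X)$ with label $i$ form a weak set flow on $[0,t_0]$ starting in $\Omega_i$, so they lie in $F_t(\Omega_i)$. Conversely, (F2) and (F4) applied to $\Omega_i$ show that all points of $F_t(\Omega_i)$ have label $i$, after decreasing $t_0$. So $F_t(X)$ is the disjoint union of $F_t(\Omega_1)$ and $F_t(\Omega_2)$ for $0<t\le t_0$, and by (F5) for all $t>0$. Since $\delta$ was arbitrary, the estimate for the distance follows.
\end{proof}

\subsection{Conclusions}

Within the mean curvature flow model, the repulsion of touching droplets is guaranteed by a single number, the narrowest angle between them. The threshold for this number is the one found for round cones in \cite{aci,helm}. In $\R^3$ it is $\omega^*=\pi-2\alpha^*_{crit}(3)\approx48^\circ$, where the numerical value plays no role in the proofs. Since $K_1$ and $K_2$ need not have connected links, the result also applies to any number of droplets meeting at one point.

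The criterion has no converse in terms of the gap alone. Two rays vanish at once, however small the angle between them. A condition that forces coalescence must therefore also involve the size of the droplets, and we do not know a sharp one for general shapes.

\appendix
\section{The level-set flow and the theorem on sums}\label{app}

We use the following standard facts about weak set flows (see \cite{ilmanen,hw}).

\begin{itemize}
\item[(F1)] $F_t(X)$ is the largest weak set flow starting in $X$. It is monotone in $X$ and commutes with parabolic scaling. For $t>0$, being a weak set flow is a local condition in space-time.
\item[(F2)] $F_t(X)$ lies within distance $\kappa\sqrt t$ of $X$, by comparison with shrinking spheres.
\item[(F3)] If a $C^2$ function $\Psi(x,t)$, restricted to a weak set flow, has a local minimum at a point with $t>0$ and $D\Psi\neq0$, then $\Psi_t\le\tr_{D\Psi^\perp}D^2\Psi$ there.
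\item[(F4)] Limits of weak set flows are weak set flows. Hence, if all limit points of a sequence of closed sets $X_j$ lie in $X$, then all limit points of $F_1(X_j)$ lie in $F_1(X)$.
\item[(F5)] Disjoint compact sets are repelled.
\end{itemize}

For a cone $K$ we have $F_t(K)=\sqrt t\,F_1(K)$, and (F3) applied to $\Psi(x/\sqrt t)$ gives (\ref{eq:weak}).

The next statement is the theorem on sums of Crandall and Ishii \cite[Theorem 3.2]{cil}, applied to the zero functions on two closed sets and to $\frac12|q_1-q_2|^2$.

\begin{appendixtheorem}
Let the distance between disjoint closed sets $Q_1,Q_2\subset\R^n$ be attained at $p_1$ and $p_2$. Put $\xi_1=-\xi_2=p_1-p_2$. Then there are symmetric matrices with $Y_1+Y_2\le0$ such that $(p_i,\xi_i,Y_i)$ is a limit of triples $(q,\xi,Y)$ with $q\in Q_i$ and
$$0\le\xi\cdot(q'-q)+\tfrac12Y(q'-q,q'-q)+o(|q'-q|^2)\quad\text{as }Q_i\ni q'\to q.$$
\end{appendixtheorem}

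For such a triple let $\nu=-\xi/|\xi|$ and $P=\nu^\perp$. Then $(\nu,|\xi|^{-1}Y_P+\varepsilon I)$ is an outer jet of $Q_i$ at $q$ for every $\varepsilon>0$. As the other set is closed and disjoint from $Q_i$, it is also an outer jet of $Q_1\cup Q_2$. Taking the triples close to their limits and $\varepsilon$ small gives the jets used in lemma \ref{lem:gap}.

\end{document}
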